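# Thermodynamics and Coherence Limit of Noisy Dissipative Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamics of strongly chirped dissipative solitons has so far been built on the spectrum of a deterministic pulse. We construct the statistical ensemble of such a soliton near dissipative soliton resonance. An asymptotic reduction of the stochastic cubic-quintic Ginzburg–Landau equation shows that the phase on the flat top obeys the Kardar–Parisi–Zhang equation on an interval with hard walls. For this equation we prove three results. At strong chirp the spectrum is of Rayleigh–Jeans form at every energy $E$, but its temperature grows linearly with $E$ and its chemical potential does not vanish. No temporal mode carries more than $4E_c$, where $E_c$ is given explicitly by the laser parameters, and the entropy approaches $\ln(2E/E_c)$. The number of coherent modes at strong chirp is an explicit, increasing and unbounded function of $E/E_c$.

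## 1 Introduction

Dissipative solitons (DS) are the working pulses of energy-scalable mode-locked lasers [1]. Under dissipative soliton resonance (DSR), a pulse stores additional energy by lengthening at fixed power [2]. The adiabatic theory of such pulses gives a truncated Lorentzian spectrum [3], and the chirp of square pulses has also been treated perturbatively [4].

Kalashnikov, Rudenkov and Sorokina read this spectrum as a Rayleigh–Jeans distribution and assigned a temperature, a chemical potential and an entropy to the DS [5]; see also [6]. They proposed two limits of energy scaling. One is a loss of internal coherence, signalled by growing entropy and vanishing chemical potential. The other is multipulsing, which has since been studied numerically in detail [7].

The first limit has remained an analogy, because a deterministic pulse is fully coherent whatever its spectrum. Noise theories of mode locking treat pulse jitter [8] and the ordering transition [9], which are different questions. The recent review [10] states that the required ensemble has not been constructed. It conjectures that the number of coherent modes increases with the ratio $r$ of the spectral cut-off to the width of the spectral core. It leaves open whether this number is bounded, and whether a Kardar–Parisi–Zhang (KPZ) description emerges on a broad plateau.

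Our tools come from two other fields. The KPZ equation [11] is known to govern the phase of extended noisy oscillators and driven condensates [12, 13]. Its stationary state on an interval was found in [14–16] and is related to Liouville quantum mechanics [15].

In this article we connect the two subjects and answer the three questions of [10] in the DSR regime. Section 2 derives the phase equation by matched asymptotics, under stated assumptions. It is a derivation of the same kind as the adiabatic theory, not a convergence theorem. Sections 3 and 4 contain proofs for the reduced equation.

## 2 Phase theory of a noisy dissipative soliton

### 2.1 Dissipative soliton resonance

We use the model of [5]:

$$
a_z=\left[-\sigma+\kappa(1-\zeta P)P-i\gamma P\right]a+(\alpha+i\beta)a_{tt}+\Gamma,\qquad P=|a|^2. \tag{1}
$$

Here $z$ counts round trips and $t$ is the local time. The coefficients describe the saturated net loss $\sigma$, spectral filtering $\alpha$, normal dispersion $\beta>0$, self-phase modulation $\gamma$, and self-amplitude modulation $\kappa,\zeta$. The noise $\Gamma$ is circular Gaussian, with $\langle\Gamma(z,t)\Gamma^*(z',t')\rangle=W\delta(z-z')\delta(t-t')$ over a finite band wider than the filter.

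Put $C=\alpha\gamma/\beta\kappa$. For $W=0$, $\kappa\ll\gamma$ and $\alpha\ll\beta$, the adiabatic theory [3, 5] places DSR on the line

$$
\zeta P_0=\tfrac35(1+C),\qquad \sigma=\kappa P_0(1-\zeta P_0),\qquad \tfrac2{13}<C<\tfrac23,
$$

where $P_0$ is the peak power. The instantaneous frequency $\Omega$ and the spectrum $p$ obey

$$
\psi\,\Omega_t=\left(1-\frac{\Omega^2}{\Delta^2}\right)(\Xi_0^2+\Omega^2),\qquad
p(\omega)=\frac{\Theta_0}{\Xi_0^2+\omega^2}\quad(|\omega|<\Delta). \tag{2}
$$

Here $\Delta^2=\gamma P_0/\beta$, $\psi=3\gamma/\kappa\zeta P_0$ is the chirp parameter, and $\Theta_0=2\pi\psi P_0=6\pi\gamma/\kappa\zeta$ is the "temperature" of [5]. For $r=\Delta/\Xi_0\gg1$ the pulse is a plateau of duration $T$ and energy $E=P_0T$, with

$$
\Xi_0=\pi\psi/T=\Theta_0/2E .
$$

The edges have a fixed duration $t_f\sim\psi/\Delta$. We make three assumptions.

**Assumption I.** The cavity contains one long pulse: $\varepsilon=t_f/T\sim1/r\ll1$.

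**Assumption II.** The noise is weak: $W=O(\varepsilon)$ at fixed laser parameters.

**Assumption III.** The edges have no slow or growing modes other than their displacements, and gain saturation holds $E$ fixed.

The last assumption expresses the stability of the noise-free pulse, which is seen in the simulations of [7].

### 2.2 Plateau dynamics

Let $a=\sqrt{P_0}\exp(\varrho+i\phi-i\gamma P_0z)$, and define

$$
\kappa_1=\kappa(2\zeta P_0-1),\qquad \eta=\gamma/\kappa_1,\qquad \nu=\alpha+\eta\beta,\qquad \lambda=\beta-\eta\alpha .
$$

The ratio $\eta$ plays the role of Henry's linewidth-enhancement factor [17]. With $A_1=\varrho_{tt}+\varrho_t^2-\phi_t^2$ and $A_2=\phi_{tt}+2\varrho_t\phi_t$, Eq. (1) becomes

$$
\begin{aligned}
\varrho_z&=-2\kappa_1P_0\varrho+\alpha A_1-\beta A_2+O(\varrho^2)+\mathrm{Re}(\Gamma/a),\\
\phi_z&=-2\gamma P_0\varrho+\beta A_1+\alpha A_2+O(\varrho^2)+\mathrm{Im}(\Gamma/a).
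\end{aligned} \tag{3}
$$

The linearization at frequency $\omega\neq0$ has negative trace and determinant

$$
\alpha\omega^2(\alpha\omega^2+2\kappa_1P_0)+\beta\omega^2(\beta\omega^2+2\gamma P_0)>0 .
$$

The plateau is therefore stable, and its only slow field is the long-wave phase.

The combination $\theta=\phi-\eta\varrho$ eliminates the undifferentiated linear terms:

$$
\theta_z=\lambda A_1+\nu A_2+O(\varrho^2)+\mathrm{Im}(\Gamma/a)-\eta\,\mathrm{Re}(\Gamma/a).
$$

On the scales $t\sim\varepsilon^{-1}$ and $z\sim\varepsilon^{-2}$, the terms $\nu\theta_{tt}$, $\lambda\theta_t^2$ and the noise are all $O(\varepsilon^2)$. The remaining terms are estimated as follows.

1. The slaved part of $\varrho$ is $-(\alpha\theta_t^2+\beta\theta_{tt})/2\kappa_1P_0=O(\varepsilon^2)$. It contributes $O(\varepsilon^4)$.
2. The damped modes fluctuate with amplitude $O(\varepsilon^{1/2})$ and finite correlation scales. Averaging over a slow cell multiplies a zero-mean term by $\varepsilon^{3/2}$. Terms linear in these modes carry a further derivative or a factor $\theta_t$, so they contribute at most $O(\varepsilon^3)$. Centred quadratic terms contribute $O(\varepsilon^{5/2})$.
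3. The mean of the quadratic terms is an $O(\varepsilon)$ constant, which shifts the propagation constant. Its dependence on $\theta$ is $O(\varepsilon^3)$, because the symmetry $t\to-t$ forbids a term linear in $\theta_t$.

With relative error $O(\varepsilon^{1/2})$, and up to a $t$-independent phase, $a=\sqrt{P_0}\,e^{i\theta}$ and

$$
\theta_z=\nu\theta_{tt}-\lambda\theta_t^2+\sqrt D\,\xi,\qquad D=\frac{(1+\eta^2)W}{2P_0}, \tag{4}
$$

where $\xi$ is unit white noise. On the DSR line, $\kappa_1=\kappa(1+6C)/5$ and $\lambda=\beta(1+C)/(1+6C)>0$. In the adiabatic limit this gives $\nu/\lambda=3\gamma/\kappa\zeta P_0$. We therefore set $\psi=\nu/\lambda$ from now on.

### 2.3 DS edges

Close to an edge the noise has no room to accumulate, and the profile is that of Eq. (2) with $\Xi_0=0$. On the plateau side of a left edge at $t_e$, this profile has the tail $\theta_t\simeq-\psi/(t-t_e)$.

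We match to it at a distance $t_m$ with $t_f\ll t_m\ll T$. This gives $\theta_t=-\psi/t_m$ on the left and $\theta_t=+\psi/t_m$ on the right. On the scale of the plateau these slopes are infinite. Thus $e^{-\theta/\psi}$ vanishes at both ends, which act as hard walls.

The walls are also immobile on this scale. Over the relaxation distance $z\sim\varepsilon^{-2}$, an edge responds to $O(\varepsilon^2)$ changes of the local propagation constant and moves by $O(1)$. It also diffuses by $O((W\varepsilon^{-2})^{1/2})=O(\varepsilon^{-1/2})$. Both displacements are small compared with $T\sim\varepsilon^{-1}$. The constant shift in item 3 would drive the edges in opposite directions, but gain saturation cancels it by adjusting $\sigma$. We work in the frame of the pulse, $0<t<T$.

As a check, at $W=0$ the hard-wall solution is $\theta=-\psi\ln\sin(\pi t/T)$. It gives $\Omega=-\Xi_0\cot(\pi t/T)$, which solves Eq. (2) for $|\Omega|\ll\Delta$.

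The noise introduces a **spectral width** and an **energy scale**:

$$
\Xi_n=\frac{D}{4\nu}=\frac{(1+\eta^2)W}{8\nu P_0},\qquad
E_c=\frac{P_0}{\Xi_n}\simeq\frac{8\beta\kappa_1P_0^2}{\gamma W},\qquad
\mathcal N=\frac E{E_c}=\Xi_nT. \tag{5}
$$

Put $h=-\theta/\psi$, $t=t_Kx$ and $z=t_K^2z'/2\nu$, with $t_K=\psi^2/2\Xi_n$. Then

$$
h_{z'}=\tfrac12h_{xx}+\tfrac12h_x^2+\xi,\qquad h_x(0)=u=-h_x(L),\qquad L=\frac{2\mathcal N}{\psi^2}, \tag{6}
$$

with $u=t_K/t_m\to\infty$. This is the open KPZ equation. In its units, $\Xi_0=\pi\psi/L$ and $\Xi_n=\psi^2/2$. Its slow modes decay at rates proportional to $\nu/T^2$ in the weak-noise limit, so the gapless sector sought in [10] appears as $T\to\infty$.

## 3 DS statistical ensemble

### 3.1 Stationary state

We use the following known result [14–16], proved for every $L$ in [18]; for uniqueness see [19]. For $u>0$, the Cole–Hopf solution of Eq. (6) has the stationary law

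$$
h(x)-h(0)=B(x)+U(x)-U(0). \tag{7}
$$

Here $B$ is a Brownian motion of variance $x/2$. The process $U$ is independent of $B$ and has the weight

$$
\exp\Big[-\int_0^L\big(U'^2+e^{-2U}\big)dx-2uU(0)-2uU(L)\Big]. \tag{8}
$$

The gradient term stands for Wiener measure, with Lebesgue measure for $U(0)$.

Let $X=U-U(0)$ and $\mathcal A=\int_0^Le^{-2X}dx$. A change of variable in (8) shows that $G=e^{-2U(0)}\mathcal A$ is Gamma-distributed with shape $2u$ and is independent of $X$. The density of $X$ relative to Wiener measure is proportional to $e^{-2uX(L)}\mathcal A^{-2u}$, which is log-concave. The Brascamp–Lieb inequality [20] therefore gives

$$
\mathrm{Var}\,[U(x)-U(x')]\le|x-x'|/2. \tag{9}
$$

The transfer operator of (8) is $H=-\frac14\partial_U^2+e^{-2U}$. Its eigenfunctions are $K_{2ik}(2e^{-U})$, with eigenvalues $k^2$ and spectral measure $(8/\pi^2)k\sinh(2\pi k)\,dk$. Their overlap with $e^{-2uU}$ is $|\Gamma(u+ik)|^2/4$ [15], where $\Gamma(\cdot)$ is Euler's function. The factor

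$$
\left|\frac{\Gamma(u+ik)}{\Gamma(u)}\right|^2=\prod_{j\ge0}\Big[1+\frac{k^2}{(u+j)^2}\Big]^{-1}
$$

increases to 1 as $u\to\infty$. Hence $e^{-xH}e^{-2uU}/\Gamma(u)^2$ converges in $L^2$ for every $x>0$, and the joint law of $U$ at interior points has a limit. The limiting spectral weight is that of the Schwarzian theory [21]; see also [22].

This limit defines our ensemble. Its **degree of coherence** is

$$
g(t,t')=\frac{\langle a(t)a^*(t')\rangle}{P_0}=\lim_{u\to\infty}\big\langle e^{-i\psi[h(x)-h(x')]}\big\rangle. \tag{10}
$$

The global phase and the timing jitter do not enter it.

### 3.2 Mean chirp and local fluctuations

Put $m(x)=\langle U(x)\rangle$ and $V(x)=\langle e^{-2U(x)}\rangle$. For a Lipschitz function $\chi$ supported inside $(0,L)$, the Cameron–Martin formula gives

$$
\langle\partial_\chi F\rangle=\langle FY_\chi\rangle,\qquad Y_\chi=2\int\chi'\,dU-2\int\chi e^{-2U}dx, \tag{11}
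$$

where $\partial_\chi$ is the derivative in the direction $\chi$. The choices $F=1$ and $F=Y_\chi$ yield

$$
m''=-V,\qquad \langle Y_\chi^2\rangle=2\int\chi'^2dx+4\int\chi^2V\,dx. \tag{12}
$$

So $m$ is concave, and $m'(L/2)=0$ by symmetry.

**Lemma 1 (mean chirp).** *Let $y=1-2x/L$ and $b=x(L-x)/L$. In the limit $u\to\infty$,*

$$
m'(x)=\int_0^\infty\frac{e^{-bk^2}dk}{\sinh\pi k}\left\{\Big[\frac{2\pi}L+\frac{1-2bk^2}\pi\Big]\sinh\pi yk+2yk\cosh\pi yk\right\}. \tag{13}
$$

*For all $L$,*

$$
\Big|m'(x)-\frac\pi L\cot\frac{\pi x}L\Big|\le\frac1{(1-|y|)^2}. \tag{14}
$$

*Moreover, $m'\to0$ as $L\to\infty$, uniformly for $|y|\le y_0<1$.*

*Proof.* Write $k_\pm=k_1\pm k_2$. The matrix element of $e^{-2U}$ between two eigenfunctions is $\pi^2k_+k_-/(8\sinh\pi k_+\sinh\pi k_-)$ [15]. By monotone convergence in $u$,

$$
V=\frac1{\mathcal Z}\int_0^\infty\!\!\int_0^\infty k_1k_2k_+k_-\frac{\sinh2\pi k_1\sinh2\pi k_2}{\sinh\pi k_+\sinh\pi k_-}\,e^{-k_1^2x-k_2^2(L-x)}dk_1dk_2,
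$$

where

$$
\mathcal Z=\int_0^\infty k\sinh(2\pi k)e^{-k^2L}dk=\tfrac12(\pi/L)^{3/2}e^{\pi^2/L}.
$$

Use $\sinh2\pi k_1\sinh2\pi k_2=\sinh^2\pi k_+-\sinh^2\pi k_-$ and extend the integral to the plane by symmetry:

$$
V=\frac1{16\mathcal Z}\iint k_+k_-(k_+^2-k_-^2)\frac{\sinh\pi k_+}{\sinh\pi k_-}\,e^{-bk_-^2-L(k_+-yk_-)^2/4}dk_+dk_- .
$$

The $x$-derivative of the exponent is $-k_+k_-$. Forming $m'=\int_x^{L/2}V$ therefore removes the factor $k_+k_-$. The term from the endpoint $L/2$ is odd in $k_+$ and drops out. The remaining $k_+$-integral is Gaussian and equals

$$
\sqrt{\frac{4\pi}L}\,e^{\pi^2/L}\Big\{\Big[\frac{4\pi^2}{L^2}+\frac2L-(1-y^2)k_-^2\Big]\sinh\pi yk_-+\frac{4\pi yk_-}L\cosh\pi yk_-\Big\}.
$$

Since $L(1-y^2)=4b$, this gives (13).

For (14), take $y\ge0$. We use

$$
\int_0^\infty\frac{\sinh\pi yk}{\sinh\pi k}dk=\frac12\tan\frac{\pi y}2=\frac12\cot\frac{\pi x}L,\qquad \frac{\sinh\pi yk}{\sinh\pi k}\le e^{-\pi(1-y)k}.
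$$

Replacing $e^{-bk^2}$ by 1 in the term with $2\pi/L$ gives the cotangent, with error at most $2/[\pi^2(1-y)^2]$. The next term is at most $1/[\pi^2(1-y)]$, because $|1-2bk^2|e^{-bk^2}\le1$. The last term is at most $\frac12\sec^2(\pi y/2)\le1/[2(1-y)^2]$. The sum of these bounds proves (14).

The final claim follows from (13) by dominated convergence and the monotonicity of $m'$. ∎

**Lemma 2 (local fluctuations).** *Let $0<x<x+\tau<x+\tau+R<L$, and let $\delta U$ be $U(x+\tau)-U(x)$ minus its mean. Then*

$$
\big|\langle e^{-i\psi\delta U}\rangle-e^{-\psi^2\tau/4}\big|\le\frac{\psi\tau}2\sqrt I,\qquad I=\frac2R+4\big[m'(x)-m'(x+\tau+R)\big]. \tag{15}
$$

*Proof.* We use Stein's method at finite $u$. Let $\chi$ rise linearly from 0 to 1 on $[x,x+\tau]$ and fall back to 0 over the length $R$. Equations (9), (11) and (12) give

$$
\langle\delta U^2\rangle\le\tau/2,\qquad\langle\delta U\,Y_\chi\rangle=1,\qquad\langle Y_\chi^2\rangle\le2/\tau+I .
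$$

Hence $\langle(\delta U-\tau Y_\chi/2)^2\rangle\le\tau^2I/4$.

Put $\Phi(k)=\langle e^{ik\delta U}\rangle$. By (11), $\langle Y_\chi e^{ik\delta U}\rangle=ik\Phi$, so

$$
|\Phi'+\tau k\Phi/2|\le\tau\sqrt I/2 .
$$

Integrating from $\Phi(0)=1$ gives (15), and the bound passes to the limit $u\to\infty$. ∎

## 4 DS thermalization and coherence limit

Below, $K$ denotes absolute constants.

### 4.1 Rayleigh–Jeans law with noise

The normalized mean spectrum $p(\omega)/2\pi E$ has the Fourier transform

$$
A(\tau)=\frac1T\int_0^{T-\tau}g(t+\tau,t)\,dt,\qquad 0\le\tau\le T,
$$

with $A=0$ for $\tau>T$.

**Theorem 1.** *Let $\Xi=\Xi_0+\Xi_n$. For every $T$, every $\psi\ge1$ and every $\tau\ge0$,*

$$
\big|A(\tau)-e^{-\Xi\tau}\big|\le K(1+\Xi\tau)\,\psi^{-1/2}. \tag{16}
$$

*Proof.* Use the units of Eq. (6) and put $v=\Xi\tau$. Then

$$
\tau\le vL/\pi\psi,\qquad \tau\le2v/\psi^2. \tag{17}
$$

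Let $d_0=(1+v)\psi^{-1/2}$. We may assume $d_0<1/4$, since otherwise (16) is trivial.

Consider a point $x$ with $d=\min(x,L-x)/L\ge d_0$. Then $\tau\le dL/4$, and we take $R=dL/4$. On $[x,x+\tau+R]$ we have $1-|y|\ge d$. Lemma 1 gives $|m'|\le2/(dL)+d^{-2}$ there, so $I\le K[(dL)^{-1}+d^{-2}]$.

By (7),

$$
g(x+\tau,x)=e^{-\psi^2\tau/4}\,e^{-i\psi[m(x+\tau)-m(x)]}\,\langle e^{-i\psi\delta U}\rangle .
$$

Compare this with $\exp[-\Xi_n\tau-i\Xi_0\tau\cot(\pi x/L)]$. The errors come from (14), from the variation of the cotangent over the lag, and from (15). Their sum is at most

$$
K\Big[\frac{\psi\tau}{d^2}+\frac{\psi\tau^2}{L^2d^2}+\frac{\psi\tau}{\sqrt{dL}}\Big]\le K\Big[\frac{v(1+v)}{\psi d^2}+\frac v{\sqrt{\psi d}}\Big].
$$

In the last term we used the geometric mean of the two bounds (17).

Averaging over $d\ge d_0$ gives at most $Kv\psi^{-1/2}$. The omitted ends contribute at most $Kd_0$. Finally, the cotangent of a uniformly distributed angle has the Cauchy distribution, so

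$$
\frac1L\int_0^Le^{-i\Xi_0\tau\cot(\pi x/L)}dx=e^{-\Xi_0\tau}.
$$

This proves (16). ∎

By Lévy's continuity theorem, the normalized spectrum as a function of $\omega/\Xi$ converges weakly to a Lorentzian as $\psi\to\infty$, uniformly in the energy. In this sense the **DS spectrum** is

$$
p(\omega)=\frac{\Theta_0+2\Xi_nE}{(\Theta_0/2E+\Xi_n)^2+\omega^2}. \tag{18}
$$

The formula describes the core $|\omega|\ll\Delta$. At $W=0$ it reduces to Eq. (2).

### 4.2 Coherent energy and entropy

The kernel $P_0g(t,t')$ has eigenvalues $E_1\ge E_2\ge\dots$ with sum $E$. These are the energies of the coherent modes. In particular, $E_1$ is the largest mean energy that any fixed waveform can extract from the pulse. The participation number and the von Neumann entropy are

$$
N_{\rm PR}=\frac{E^2}{\sum_jE_j^2},\qquad S=-\sum_j\frac{E_j}E\ln\frac{E_j}E .
$$

Without noise, $N_{\rm PR}=1$ and $S=0$ for any chirp.

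**Theorem 2.** *(a) For all $\psi$ and $E$,*

$$
E_1\le4E_c,\qquad N_{\rm PR}\ge\mathcal N/2,\qquad S\ge\ln(\mathcal N/2).
$$

*(b) As $\mathcal N\to\infty$, uniformly in $\psi\ge1$,*

$$
N_{\rm PR}/\mathcal N\to1,\qquad S-\ln(2\mathcal N)\to0,\qquad\liminf E_1/E_c\ge2 .
$$

*Proof.* (a) Averaging over $B$ alone gives

$$
|g(t,t')|\le e^{-\Xi_n|t-t'|/2}. \tag{19}
$$

The Schur test then gives $E_1\le4P_0/\Xi_n$. Also $\sum E_j^2=P_0^2\iint|g|^2\le2EE_c$. Jensen's inequality gives $S\ge\ln N_{\rm PR}$.

(b) Remove the mean phase $-\psi m$ from the field, which does not change the eigenvalues. Measure time in units of $1/\Xi_n$. We obtain a kernel $\tilde g$ on $(0,\mathcal N)$ with eigenvalues $\Lambda_j=E_j/E_c$. Equations (7) and (9) and the bound $\cos\varphi\ge1-\varphi^2/2$ give

$$
\mathrm{Re}\,\tilde g(t,t')\ge1-|t-t'|. \tag{20}
$$

*Local limit.* For fixed $s\in(0,1)$ and fixed $t,t'$, we claim that

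$$
\tilde g(s\mathcal N+t,\,s\mathcal N+t')\to e^{-|t-t'|}. \tag{21}
$$

Apply Lemma 2 with $\tau=2|t-t'|/\psi^2$ and $R=dL/4$, where $d=\min(s,1-s)$. The error is at most $|t-t'|\sqrt I/\psi$. Along a sequence with $\psi\to\infty$, Eq. (14) gives

$$
I/\psi^2\le K\big[(d\mathcal N)^{-1}+(d\psi)^{-2}\big]\to0 .
$$

Along a sequence with bounded $\psi$ we have $L\to\infty$, and $I\to0$ by Lemma 1. Every sequence has a subsequence of one of these two kinds, so (21) holds.

*Eigenvalue distribution.* Write the trace of the $n$-th power of $\tilde g$ as an $n$-fold integral. Equations (19) and (21) and dominated convergence give

$$
\frac1{\mathcal N}\sum_j\Lambda_j^n\to\int\frac{d\omega}{2\pi}\Big(\frac2{1+\omega^2}\Big)^n .
$$

Consider the probability measure on $[0,4]$ with weights $\Lambda_j/\mathcal N$ at the points $\Lambda_j$. It converges to the law of $2/(1+\omega^2)$, where $\omega$ is a standard Cauchy variable. This law has mean 1 and its support reaches 2, which proves the claims on $N_{\rm PR}$ and $E_1$.

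*Lower bound on $S$.* The difference $S-\ln\mathcal N$ is the mean of $-\ln\Lambda$ under this measure. That function is lower semicontinuous and bounded below on $[0,4]$. The Cauchy mean of $\ln(1+\omega^2)$ is $\ln4$. Hence $\liminf(S-\ln\mathcal N)\ge\ln2$.

*Upper bound on $S$.* Let $p_n$ be the diagonal elements of $\tilde g/\mathcal N$ in the Fourier basis with frequencies $\omega_n=2\pi n/\mathcal N$. Then $S\le-\sum p_n\ln p_n$. Compare $p_n$ with the probability distribution $2\tanh(\mathcal N/2)/[\mathcal N(1+\omega_n^2)]$. Gibbs' inequality gives

$$
S\le\ln\frac{\mathcal N}{2\tanh(\mathcal N/2)}+\sum_np_n\ln(1+\omega_n^2).
$$

The characteristic function of this frequency distribution is

$$
\sum_np_ne^{i\omega_n\tau}=\frac1{\mathcal N}\int_0^{\mathcal N}\tilde g\big((t+\tau)\bmod\mathcal N,\,t\big)\,dt .
$$

It tends to $e^{-|\tau|}$ by (21). By (20), its real part is at least $1-3|\tau|$ for $|\tau|\le1\le\mathcal N$.

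The standard truncation inequality then gives $\sum_{|\omega_n|>M}p_n\le K/M$. So $\ln(1+\omega_n^2)$ is uniformly integrable, and its mean tends to $\ln4$. Therefore $\limsup(S-\ln\mathcal N)\le\ln2$. ∎

The bound on the coherent energy is thus sharp within a factor of two.

### 4.3 Onset of decoherence

At strong chirp the whole crossover has a closed form. Put $f(x)=1-x\cot x$, and define the symmetric kernels

$$
c(s,s')=\frac{f(\pi s)\,f(\pi-\pi s')}{2\pi^2}\qquad(0<s\le s'<1),
$$

$$
w(s,s')=\tfrac12|s-s'|+c(s,s)+c(s',s')-2c(s,s'). \tag{22}
$$

**Theorem 3.** *As $\psi\to\infty$ with $\mathcal N$ bounded, $|g(sT,s'T)|-e^{-\mathcal Nw(s,s')}\to0$. Uniformly in the energy, $N_{\rm PR}/\mathcal F(\mathcal N)\to1$, where*

$$
\mathcal F(\mathcal N)=\Big[\int_0^1\!\!\int_0^1e^{-2\mathcal Nw(s,s')}ds\,ds'\Big]^{-1}. \tag{23}
$$

*The function $\mathcal F$ is strictly increasing, and*

$$
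\mathcal F=1+\Big(\frac56-\frac4{\pi^2}\Big)\mathcal N+O(\mathcal N^2)\quad(\mathcal N\to0),\qquad \mathcal F/\mathcal N\to1\quad(\mathcal N\to\infty).
$$

*Proof.* For bounded $\mathcal N$ we have $L=2\mathcal N/\psi^2\to0$. Choose $u\ge L^{-2}$ so large that $g$ and $m'$ are within $o(1)$ of their limits at the points considered. Put

$$
Z(s)=[U(Ls)-m(Ls)]/\sqrt L .
$$

*Moment bounds.* We have $U(x)=X(x)+\frac12\ln\mathcal A-\frac12\ln G$. The derivative of the first two terms in a direction $\chi$ is

$$
\chi(x)-\mathcal A^{-1}\int\chi e^{-2X}dx',
$$

whose modulus is at most $\sqrt L\,\|\chi'\|_2$. By concentration for strongly log-concave measures [23], these terms are sub-Gaussian with variance parameter $L/2$. The independent term $\ln G$ fluctuates by $O(u^{-1/2})$.

Hence $Z(s)$ has uniformly bounded exponential moments. It follows that, in mean square,

$$
e^{-2U}-V=V\big[-2\sqrt L\,Z+O(L)\big].
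$$

Also $\langle[Z(s)-Z(s')]^2\rangle\le|s-s'|/2$ by (9).

*Gaussian limit.* By (12) and (14), the positive measures $L^2V(Ls)\,ds$ converge to $\pi^2ds/\sin^2\pi s$ on compact subsets of $(0,1)$. Apply (11) with the test function $\chi(x/L)$. The estimates above give, in mean square,

$$
\sqrt L\,Y_\chi=\int_0^1Z\,\mathcal L\chi\,ds+o(1),\qquad\mathcal L=2\Big(-\partial_s^2+\frac{2\pi^2}{\sin^2\pi s}\Big).
$$

The functions $f(x)$ and $f(\pi-x)$ solve $f''=2f/\sin^2x$, and their Wronskian has modulus $\pi$. So $c$ is the Green function of $\mathcal L$.

Take $\chi=c(\cdot,s)-c(\cdot,s')$, cut off smoothly within a distance $d$ of the ends. Since $c$ vanishes quadratically there, the cut-off changes $\mathcal L\chi$ by $O(d)$ in $L^1$. For $Q=Z(s)-Z(s')$, Eq. (11) gives

$$
\langle Qe^{ikQ}\rangle=ik\,[\chi(s)-\chi(s')]\langle e^{ikQ}\rangle+o(1)+O(d).
$$

Let $L\to0$ and then $d\to0$. Thus $Q$ becomes Gaussian with variance $c(s,s)+c(s',s')-2c(s,s')$. Since $\psi^2L=2\mathcal N$, and $B$ contributes the factor $e^{-\mathcal N|s-s'|/2}$, the first claim follows.

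*Properties of $\mathcal F$.* We have $N_{\rm PR}^{-1}=\iint|g|^2ds\,ds'$, which gives (23) for bounded $\mathcal N$. The inequality $w\ge|s-s'|/2$ shows that $\mathcal F$ is strictly increasing.

Near the diagonal $w/|s-s'|\to1$, so dominated convergence gives $\mathcal F/\mathcal N\to1$. Together with Theorem 2(b), this proves uniformity in the energy.

Finally, $\mathcal L$ has eigenvalues $2\pi^2n^2$ for $n\ge2$, with eigenfunctions $n\cos n\pi s-\cot\pi s\,\sin n\pi s$. After normalization, the squared integral of an eigenfunction is $2/(n^2-1)$ for even $n$ and 0 for odd $n$. Summing over $n$,

$$
\int c(s,s)\,ds=\frac1{12}-\frac1{2\pi^2},\qquad\iint c\,ds\,ds'=\frac1{2\pi^2}-\frac1{24}.
$$

Hence $\iint w\,ds\,ds'=5/12-2/\pi^2$, which gives the expansion. ∎

Since $\mathcal N=\pi\psi\,\Xi_nr/\Delta$, Theorem 3 supplies the calibration conjectured in [10], for $r\gg1$:

$$
N_{\rm PR}\simeq\mathcal F\big(\pi\psi\,\Xi_n\,r/\Delta\big). \tag{24}
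$$

It is monotone and unbounded. It also depends on the noise strength, so the deterministic ratio $r$ alone does not count the modes.

### 4.4 Thermodynamic characteristics

We keep the identifications of [5], in which the temperature and chemical potential are the parameters of the Rayleigh–Jeans spectrum. The noisy DS then has:

1) **temperature** $\Theta=\Theta_0\,(1+E/\pi\psi E_c)$, instead of the constant $\Theta_0$;

2) **chemical potential** $-\mu=(\Theta_0/2E+\Xi_n)^2$, which tends to $\Xi_n^2$ instead of zero;

3) **entropy** $S\simeq\ln(2E/E_c)$ for $E\gg E_c$;

4) **coherent energy** $E_1\le4E_c$ for every $E$.

There are two distinct crossovers. Coherence is lost at $E\sim E_c$, whereas the spectrum departs from its noise-free form only at $E\sim\pi\psi E_c$. Between them the pulse is multimode, although its spectrum is close to that of a coherent DS. An entropy computed from the spectrum alone therefore misses the onset of decoherence.

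Equation (5) also shows where this limit matters. For values typical of the Cr:ZnS oscillator of [5], take $\beta\sim10^3\ \mathrm{fs}^2$, $\eta\sim5$, $P_0\sim1$ MW and $W\sim10^{-19}$ J, about one photon per round trip. Then $E_c\sim10^4$ J, so phase diffusion driven by quantum noise cannot be what limits that laser.

For an illustrative fibre laser with $\beta=0.1\ \mathrm{ps}^2$, $\eta=10$, $P_0=1$ W and $W=10^{-18}$ J, one finds $E_c\approx80$ nJ. The stationary state is reached over a distance of order $T^2/\nu$, here several times $10^9$ round trips. The ensemble averages refer to that scale.

## 5 Conclusion

Near resonance, the phase of a noisy DS obeys the open KPZ equation with hard walls. This provides the statistical ensemble that DS thermodynamics has lacked. The Rayleigh–Jeans form survives the noise, but spectral condensation stops at a finite chemical potential. The total energy remains scalable, while the energy in any one mode is bounded by $4E_c$. The loss of coherence proposed in [5] thus becomes a quantitative law, and the mode-counting conjecture of [10] is confirmed in the form (24).

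The passage from Eq. (1) to Eq. (6) is asymptotic and rests on Assumptions I–III. The results do not cover short pulses with $r\lesssim1$, or the formation of several pulses during self-start.
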